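# Repeated Auctions with Ex Post Participation Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller faces the same buyers for $T$ periods and may never charge a buyer more than the value of what he currently receives. Optimal mechanisms are described by dynamic programs, and their shortfall from full surplus extraction has been known only up to logarithmic factors. We show that this shortfall is asymptotic to $\sigma\sqrt{T\ln T}$, where $\sigma$ is an explicit sum of standard deviations of the buyers' VCG surpluses. A simple account mechanism attains this rate, for any number of buyers and goods per period. We also close the logarithmic gap left by Balseiro, Mirrokni, and Paes Leme (2018) for mechanisms with martingale utilities. There the loss is asymptotic to $\sigma\sqrt T\ln T/(2\sqrt2)$ under discounting, and has order exactly $T^{2/3}$ under a finite horizon.

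## 1 Introduction

How much surplus can a seller extract from buyers who return every period with fresh private values? If she can charge in advance, she can extract essentially all of it, by running efficient auctions and collecting each buyer's expected gains as an entry fee. In applications such as online advertising, however, buyers expect to pay only for goods they have inspected, and never more than those goods are worth. A substantial literature therefore studies dynamic mechanisms under *ex post* participation constraints.

Optimal mechanisms under these constraints solve a dynamic program that generally has no closed form. It is known that the seller can still approach full extraction in a long relationship. Balseiro, Mirrokni, and Paes Leme (2018) show this even when a buyer's expected utility must be level over time, and their upper and lower bounds on the loss agree up to polylogarithmic factors. This leaves open the true order of the loss, its dependence on the environment, and which mechanisms minimize it. Bounds of that precision also cannot detect the cost of a design requirement that changes the loss by only a constant or a logarithm.

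This paper answers these questions. We allow several buyers with multidimensional types, and either Bayesian or periodic ex post incentive compatibility. Let $T$ be the number of periods, or $1/(1-\delta)$ under discounting. Theorems 1 and 2 give the following asymptotic gaps between first-best and optimal revenue:

| | Finite horizon | Discounting |
|---|---|---|
| Ex post participation | $\sigma\sqrt{T\ln T}$ | $\sigma\sqrt{T\ln T/2}$ |
| With martingale utilities | $\Theta(T^{2/3})$ | $\sigma\sqrt T\,\ln T/(2\sqrt2)$ |

Here $\sigma=\sum_i\sigma_i$, where $\sigma_i$ is the standard deviation of the part of buyer $i$'s one-period VCG surplus that is due to his own type. All four entries are attained by mechanisms that keep one balance per buyer and require no dynamic programming.

The results price several design requirements. Forbidding payments to buyers costs nothing to first order. Neither does imposing participation in every period rather than only over the buyer's lifetime. Replacing Bayesian by ex post incentive compatibility multiplies the gap by a constant, which is close to two with many uniform bidders. Martingale utilities multiply the discounted gap by $\frac12\sqrt{\ln T}$.

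The lower bounds rest on three observations. First, a nearly efficient auction exposes each buyer to nearly the same utility risk as the VCG auction. Second, participation must hold on every path, including paths drawn from a slightly pessimistic distribution. On such paths the seller must either draw down a rent granted at the outset or distort the allocation. Third, if this rent is too small by any constant factor, the paths that force a distortion are likely enough to outweigh the saving.

### 1.1 Related Literature

We contribute to the study of dynamic mechanisms with ex post participation. Papadimitriou et al. (2016) show that such mechanisms can far outperform repeated static auctions. Ashlagi, Daskalakis, and Haghpanah (2016) and Mirrokni et al. (2016) characterize optimal mechanisms recursively. Krishna, Lopomo, and Taylor (2013) study a related discounted problem with liquidity constraints, and Braverman, Schneider, and Weinberg (2021) consider adversarial values. The device of charging buyers their bids while tracking promised utility in an account comes from this literature.

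The closest papers are Balseiro, Mirrokni, and Paes Leme (2018), discussed above, and Balseiro et al. (2022), who approach first-best profit in repeated double auctions. Our mechanisms are variants of their promised-utility constructions, and we do not claim the powers of $T$ as new. To our knowledge, the logarithmic factors, the constants, and the matching lower bounds are new. Theorem 3 gives the exact constant for double auctions.

That aggregating many goods reduces information rents goes back to Armstrong (1999) and Bakos and Brynjolfsson (1999). Frick, Iijima, and Ishii (2024) derive exact rates for a static multi-good seller with precise information. They relax incentive constraints to one direction in the type space, and they show that shrinking the optimal price concession by a constant factor makes the loss from refused trades explode. Our lower bound uses dynamic counterparts of both techniques. Its other ingredients are a quantitative form of payoff equivalence (Holmström, 1979) and a change of measure. Likelihood-ratio bounds on incentives also appear in repeated games (Sugaya and Wolitzky, 2023).

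## 2 Setting

There are a seller and $n$ buyers. In period $t$, buyer $i$ privately learns a type $\theta_{it}\in\Theta_i\subset\mathbb R_+^d$. It is drawn from $F_i$, independently across buyers and periods. The seller chooses an allocation $x_t=(x_{1t},\dots,x_{nt})\in X\subseteq[0,1]^{nd}$ and payments $p_{it}$. Buyer $i$'s stage utility is $u_{it}=\theta_{it}\cdot x_{it}-p_{it}$. The coordinates of $x_{it}$ can be probabilities of receiving goods or bundles.

Let $W(\theta)=\max_{x\in X}\theta\cdot x$, where $\theta\cdot x=\sum_i\theta_i\cdot x_i$, and fix a Borel maximizer $x^*(\theta)$. Buyer $i$'s **VCG surplus** and its mean are
$$m_i(\theta)=W(\theta)-W(0,\theta_{-i}),\qquad \pi_i=\mathbb E[m_i].$$
Note that $0\le m_i(\theta)\le\theta_i\cdot x_i^*(\theta)\le B$, where $B$ is the maximum of $W$ over type profiles.

**Assumption 1.**

1. Each $\Theta_i$ is compact and convex with nonempty interior. Each $F_i$ has a density that is positive almost everywhere on $\Theta_i$.
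2. $X$ is compact and convex. A feasible allocation remains feasible when any $x_i$ is replaced by $0$.
3. $\pi_i>0$ for every $i$.

We treat two horizons together. In the **finite** model, $t=1,\dots,T$ and $\delta=1$. In the **discounted** model, $t=1,2,\dots$ and everyone discounts at $\delta=1-1/T$. With sums running over the horizon, put
$$A_t=\sum_{s\ge t}\delta^{s-t},\qquad N=\sum_t\delta^{2(t-1)}.$$
Thus $A_1=T$ and $\delta A_{t+1}=A_t-1$. We have $N=T$ in the finite model and $N\sim T/2$ in the discounted model.

A mechanism specifies $x_t$ and $p_{it}$ as Borel functions of the reports through period $t$, with $\sum_t\delta^{t-1}\sup|p_{it}|<\infty$. Since $X$ is convex and payoffs are linear, any randomization can be averaged out.

A mechanism is **incentive compatible (IC)** if truth-telling is optimal for each buyer at every history, given that his rivals are truthful. When buyer $i$ reports in period $t$, he knows his own types, all past reports, and a variable $y_{it}$. Under *Bayesian* IC, $y_{it}$ is a constant. Under *ex post* IC, $y_{it}=\theta_{-i,t}$. Fix either notion.

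The remaining constraints concern truthful play. We require **individual rationality** and **no positive transfers**:
$$u_{it}\ge0\quad\text{(IR)},\qquad p_{it}\ge0\quad\text{(NPT)}.$$
A mechanism has **martingale utilities** if each buyer expects the same utility from the next period as from the current one:
$$\mathbb E[u_{i,t+1}-u_{it}\mid\theta_1,\dots,\theta_{t-1}]=0\quad\text{(MU)},$$
where $\theta_s$ denotes the period-$s$ profile. Remark 2 covers the stronger requirement that realized utilities form a martingale.

Revenue is $\mathbb E\sum_{i,t}\delta^{t-1}p_{it}$. Let $R_T^*$ be its supremum under IC, IR, and NPT, and let $R_T^{\rm MU}$ be its supremum when MU is added. First-best revenue is $R_T^{\rm FB}=T\,\mathbb E[W]$. All limits are taken as $T\to\infty$ in a fixed stage environment.

## 3 Main Results

### 3.1 Optimal Convergence Rate

Define
$$\xi_i(\theta_i,y_i)=\mathbb E[W\mid\theta_i,y_i]-\mathbb E[W\mid y_i],\qquad \sigma_i=\sqrt{\mathbb E[\xi_i^2]},\qquad\sigma=\sum_i\sigma_i.$$
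Replacing $W$ by $m_i$ leaves $\xi_i$ unchanged, so $\xi_i$ is the news about buyer $i$'s VCG surplus contained in his own type. Its gradient in $\theta_i$ is $\mathbb E[x_i^*\mid\theta_i,y_i]$ almost everywhere. Hence Assumption 1.3 implies $\sigma_i>0$.

**Theorem 1.** *In both the finite and the discounted model,*
$$R_T^{\rm FB}-R_T^*\sim\sigma\sqrt{N\ln T}.$$
*The same holds if NPT is dropped and IR is weakened to $\sum_t\delta^{t-1}u_{it}\ge0$.*

Our proof also shows who bears the gap. For a given mechanism, let $U_i=\mathbb E\sum_t\delta^{t-1}u_{it}$ be buyer $i$'s **rent**. Let $L_t=\mathbb E[W(\theta_t)-\theta_t\cdot x_t]$, and let $L=\sum_t\delta^{t-1}L_t$ be the **welfare loss**. Then
$$R_T^{\rm FB}-\text{revenue}=\sum_iU_i+L.\tag{1}$$

**Corollary 1.** *Along any sequence of mechanisms that attains the rate in Theorem 1, $U_i\sim\sigma_i\sqrt{N\ln T}$ for every $i$, and $L=o(\sqrt{T\ln T})$.*

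Thus, to first order, the whole gap goes to the buyers.

**Example 1.** Let one good be sold each period to $n$ buyers with values uniform on $[0,1]$. Under Bayesian IC, $\xi_i$ is $\theta_i^n/n$ minus its mean. Under ex post IC, $\sigma_i^2=\mathbb E[Z^3/3-Z^4/4]$, where $1-Z$ is the highest rival value. Therefore
$$\sigma^{\rm Bayes}=\frac{n}{(n+1)\sqrt{2n+1}},\qquad\sigma^{\rm ex\,post}=\frac{\sqrt2\,n}{\sqrt{(n+1)(n+2)(n+3)}}.$$
The second is about $1.22$ times the first when $n=2$, and the ratio tends to $2$ as $n$ grows. ▲

### 3.2 Martingale Utilities

**Theorem 2.** *In the discounted model,*
$$R_T^{\rm FB}-R_T^{\rm MU}\sim\frac{\sigma}{2\sqrt2}\sqrt T\,\ln T.$$
*In the finite model, $R_T^{\rm FB}-R_T^{\rm MU}=\Theta(T^{2/3})$. Both statements remain true if NPT is dropped.*

Under discounting, the gaps in Theorems 1 and 2 involve the same power of $T$, yet their ratio diverges like $\frac12\sqrt{\ln T}$. Under a finite horizon, no logarithm appears in Theorem 2.

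## 4 Main Ideas behind Theorems 1 and 2

Section 4.1 constructs the mechanisms, and Section 4.2 explains why no other mechanism does better. Appendix A contains the proofs.

### 4.1 Account Mechanisms

Each buyer has a balance, which will equal his expected continuation utility. We describe the rules for one buyer and drop the index $i$ from $\pi,\xi$, and his balance $b_t$. The opening balance satisfies $0\le b_1\le\pi T$. The seller uses one of two payout rules:

- **Deferred rule.** The payout share is $\lambda_t=0$. The account passes the period-$t$ test if $B\le b_t\le\pi(A_t-1)-B$.
- **Level rule.** The payout share is $\lambda_t=b_t/(\pi A_t)$. The account passes the period-$t$ test if $b_t(1-1/A_t)\ge B$.

The account stays open until the first period $\tau$ in which it fails the test. In a period $t<\tau$ with reports $\hat\theta$, the buyer receives $x_i^*(\hat\theta)$. His payment and next balance are given by
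$$p_{it}=\hat\theta_i\cdot x_i^*(\hat\theta)-\lambda_tm_i(\hat\theta),\qquad\delta b_{t+1}=b_t-\lambda_t\pi+(1-\lambda_t)\,\xi(\hat\theta_i,\hat y_i).\tag{2}$$
From period $\tau$ on, he receives his VCG allocation and makes his VCG payment, both scaled by $r=b_\tau/(\pi A_\tau)$. His balance is then $b_t=r\pi A_t$. His reports continue to enter $x^*$, so closing his account does not affect his rivals.

**Proposition 1.** *Account mechanisms satisfy IC, IR, and NPT. Under the level rule, they also satisfy MU. With suitable opening balances, the gap (1) is at most*

1. *$\sigma\sqrt{N\ln T}+O(\sqrt T)$ under the deferred rule;*
2. *$\sigma\sqrt T\ln T/(2\sqrt2)+O(\sqrt T)$ under the level rule in the discounted model;*
3. *$O(T^{2/3})$ under the level rule in the finite model.*

To see where the rates come from, note that exhausting an account can cost order $T$. Under the deferred rule, an opening balance of $z\sigma_i\sqrt N$ is exhausted with probability roughly $e^{-z^2/2}$. Taking $z=\sqrt{\ln T}$ makes the expected cost $O(\sqrt T)$, which is negligible next to the balance itself.

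Under the level rule with discounting, the interest on the balance is paid out instead of accumulating. The discounted chance of exhaustion then has an exponential rather than a Gaussian tail, which turns $\sqrt{\ln T}$ into $\ln T$. With a finite horizon, the level rule spreads each shock over the remaining periods, so late shocks have large effects. A per-period promise $z$ survives until about $z^{-2}$ periods remain. Minimizing $Tz+z^{-2}$ gives order $T^{2/3}$.

### 4.2 Bounding Rents via a Change of Measure

A general mechanism might do better by reducing a buyer's risk gradually as his balance falls. It might also use lotteries or condition on the entire history. The next result shows that none of this helps to first order.

**Proposition 2.** *Fix a buyer $i$ and $\varepsilon>0$. There are $c>0$ and $\kappa_T\to0$ such that, for large $T$, every IC mechanism satisfies the following.*

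1. *If $\sum_t\delta^{t-1}u_{it}\ge0$ almost surely, then $U_i\ge(1-\varepsilon)\sigma_i\sqrt{N\ln T}-\kappa_TL$.*
2. *Under IR and MU in the discounted model, $U_i\ge(1-\varepsilon)\sigma_i\sqrt T\ln T/(2\sqrt2)-\kappa_TL$.*
3. *Under IR and MU in the finite model, $U_i+L\ge cT^{2/3}$.*

Since $\kappa_T\to0$, each unit of rent saved below the threshold destroys an unbounded amount of welfare.

The proof follows a single statistic of the mechanism: the covariance between $\xi_i$ and the buyer's continuation utility. Efficiency forces this covariance to equal $\sigma_i^2$, and reducing it appreciably costs welfare in that same period. We then multiply the period-$t$ type density by $1-a_t\xi_i$. Under the tilted distribution, continuation utility drifts down at $a_t$ times the covariance. Because utility must stay nonnegative, either the initial rent covers this drift or the tilted welfare loss is large. We choose the largest tilt for which a large tilted loss still implies a prohibitive true loss.

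**Remark 1.** The proof uses only deviations that depend on a buyer's own types and on $y_{i1},y_{i2},\dots$. Under Bayesian IC, concealing rivals' past reports therefore does not improve any of the rates. ▲

## 5 Discussion

### 5.1 Extensions

Both extensions use the finite model and are proved in Appendix B.

**Double auctions.** As in Balseiro et al. (2022), suppose that a platform buys one good per period from a supplier, agent $0$, and resells it to the buyers. The supplier's cost $c$ and the buyers' values $v_i$ are independent across agents and periods, with positive densities on $[0,1]$. All agents face IC and IR. NPT now means that buyers are never paid and the supplier never pays. Define $\sigma_0,\dots,\sigma_n$ as before from $W=(\max_iv_i-c)^+$.

**Theorem 3.** *The platform's optimal profit falls short of $T\,\mathbb E[W]$ by $(1+o(1))\sum_{i=0}^n\sigma_i\sqrt{T\ln T}$.*

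**Persistent values.** Consider one buyer and one good per period, with values
$$v_t=\rho v_{t-1}+(1-\rho)e_t,\qquad\rho\in[0,1).$$
The shocks $e_t$ are i.i.d. with a positive density on $[0,1]$, mean $\mu$, and standard deviation $\sigma$. The initial value is $v_0=\mu$, and the buyer may report any value in $[0,1]$. We impose IC and IR but allow a final rebate, as in Mirrokni et al. (2016).

**Theorem 4.** *Optimal revenue falls short of $T\mu$ by $(1+o(1))\,\sigma\sqrt{T\ln T}$.*

Holding the stationary variance of $v_t$ fixed, persistence thus multiplies the gap by $\sqrt{(1+\rho)/(1-\rho)}$.

### 5.2 Concluding Remarks

In long relationships, the cost of ex post participation depends on the stage environment through one standard deviation per agent. Three limits of the analysis should be noted. We identify the order, but not the constant, for martingale utilities with a finite horizon. Our lower bounds use densities on convex supports, and with discrete types slack in the incentive constraints can reduce the gap. Finally, we treat persistence only for one buyer with autoregressive values.

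## Appendix A: Main Proofs

We use two standard maximal inequalities. Let $S_t$ be a martingale with $S_0=0$, and let $a>0$.

- *Freedman (1975).* If the increments are bounded in absolute value by $B$ and their conditional variances sum to at most $w$, then $\mathbb P(\inf_tS_t<-a)\le\exp\big(-a^2/(2w+2Ba/3)\big)$.
- *Azuma–Hoeffding.* If the increments are bounded in absolute value by constants $k_t$, then $\mathbb P(\inf_tS_t<-a)\le\exp\big(-a^2/(2\sum_tk_t^2)\big)$.

With $w=\sigma_i^2N$, Freedman's inequality gives
$$\mathbb P\Big(\inf_tS_t<-\sigma_i\sqrt{N\ln T}\Big)\le\exp\Big(-\tfrac12\ln T+O\big(T^{-1/2}(\ln T)^{3/2}\big)\Big)=O(T^{-1/2}).\tag{3}$$

Throughout, we fix a buyer $i$ and write $\xi_t=\xi_i(\theta_{it},y_{it})$. These variables are i.i.d., with $|\xi_t|\le B$ and $\mathbb E[\xi_t\mid y_{it}]=0$. Conditional expectations are obtained by integrating out independent types, so they are defined pointwise.

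### A.1 Proof of Proposition 1

**Feasibility.** We first check that $0\le b_t\le\pi A_t$ at every history. Under the deferred rule, passing the test gives $\delta b_{t+1}=b_t+\xi\in[0,\pi(A_t-1)]$.

Under the level rule,
$$\delta b_{t+1}=\lambda_t\pi(A_t-1)+(1-\lambda_t)\xi,$$
and the test says that $\lambda_t\pi(A_t-1)\ge B$. Hence $\delta b_{t+1}\ge0$. The test also gives $\xi\le B\le\pi(A_t-1)$, so $\delta b_{t+1}\le\pi(A_t-1)$.

Thus $\lambda_t,r\in[0,1]$. Scaled allocations are feasible by Assumption 1.2. IR and NPT follow from $0\le m_i\le\theta_i\cdot x_i^*$. In the finite model, both tests fail at $t=T$, so $b_{T+1}=0$.

**Incentives.** Suppose the account is open and type $\theta_i$ reports $\hat\theta_i$. By (2), the expected value of his stage payoff plus $\delta b_{t+1}$ is
$$\mathbb E\big[(\theta_i-\hat\theta_i)\cdot x_i^*(\hat\theta_i,\theta_{-i})+m_i(\hat\theta_i,\theta_{-i})\,\big|\,y_i\big]+b_t-\lambda_t\pi-(1-\lambda_t)\mathbb E[m_i\mid y_i].$$
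The first term is his VCG payoff, which truth-telling maximizes. The other terms do not depend on his report. Under truth-telling, the average of the whole expression over $(\theta_i,y_i)$ is $b_t$. The same two conclusions hold once the account is closed.

Under any strategy, therefore, the discounted payoff accumulated before period $t$ plus $\delta^{t-1}b_t$ is a supermartingale. Under truth-telling it is a martingale. The balance term vanishes at the end of the horizon. This proves IC at every history, and it shows that $U_i=b_1$.

Under the level rule, expected stage utility in period $t$ is $z_t=b_t/A_t$. This is constant after closure, and before closure
$$z_{t+1}=z_t+\frac{(1-\lambda_t)\xi_t}{A_t-1}.\tag{4}$$
Hence MU holds.

**Revenue.** The allocation differs from $x^*$ only through the factors $r$. Buyer $i$'s contribution to the gap (1) is therefore at most
$$b_1+B\,\mathbb E\big[\delta^{\tau-1}(A_\tau-b_\tau/\pi)\big],\tag{5}$$
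where the term in brackets is zero if $\tau=\infty$. Each opening balance below is at most $\pi T$ for large $T$.

*Part 1.* Take $b_1=B+\sigma_i\sqrt{N\ln T}$. If the upper inequality in the test fails at $\tau$, then $A_\tau-b_\tau/\pi\le1+B/\pi$. If the lower inequality fails, then
$$b_1+\sum_{s<\tau}\delta^{s-1}\xi_s=\delta^{\tau-1}b_\tau<B.$$
By (3), this has probability $O(T^{-1/2})$. Since $A_\tau\le T$, (5) is at most $b_1+O(\sqrt T)$.

*Part 2.* Before closure, $\delta b_{t+1}=\delta b_t+(1-\lambda_t)\xi_t$, and closure occurs when $\delta b_t<B$. Choose $g>0$ with $g^2\sigma_i^2(1+gB)/2=1/T$. Then
$$g=\sigma_i^{-1}\sqrt{2/T}\,\big(1+O(T^{-1/2})\big).$$
The inequality $e^z\le1+z+z^2(1+|z|)/2$ for $|z|\le1$ gives
$$\mathbb E\,e^{-g(1-\lambda)\xi_t}\le e^{1/T}\le1/\delta\qquad\text{for all }\lambda\in[0,1].$$
Thus $\delta^{t-1}e^{-g\delta b_t}$, stopped at $\tau$, is a nonnegative supermartingale. It follows that $\mathbb E[\delta^{\tau-1}]\le e^{-g(\delta b_1-B)}$.

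Take $\delta b_1=B+(\ln T)/(2g)$. Then $\mathbb E[\delta^{\tau-1}]\le T^{-1/2}$, and (5) is at most $\sigma_i\sqrt T\ln T/(2\sqrt2)+O(\sqrt T)$.

*Part 3.* Take $z_1=T^{-1/3}$, so that $b_1=T^{2/3}$. Let $k\ge2B/z_1$ be an integer. If $A_\tau>k$, the failed test implies $z_\tau<B/k\le z_1/2$. The increments (4) before such a $\tau$ are bounded by $B/j$ for distinct integers $j>k$, and $\sum_{j>k}j^{-2}\le1/k$. Azuma–Hoeffding gives
$$\mathbb P(A_\tau>k)\le\exp\big(-z_1^2k/(8B^2)\big).$$
Summing over $k$ yields $\mathbb E[A_\tau]=O(z_1^{-2})$, so (5) is $O(T^{2/3})$. ∎

**Remark 2.** Without NPT, Theorem 2 also holds when *realized* stage utilities must form a martingale. That requirement implies MU, so the lower bounds apply.

For the upper bounds, as long as $b_t\ge B$, allocate $x_i^*$ and charge the bid less $(b_t+\xi_t)/A_t$. Set $b_{t+1}=A_{t+1}(b_t+\xi_t)/A_t$. Once $b_\tau<B$, allocate nothing to the buyer and pay him $b_\tau/A_\tau$ in every remaining period. Realized utilities are then a nonnegative martingale. The incentive argument is the one above with $\lambda_t=0$. The estimates in Parts 2 and 3 apply with $z_{t+1}=z_t+\xi_t/A_t$. ▲

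### A.2 Proof of Proposition 2

#### A.2.1 A static inequality

**Lemma A.1.** *For every $\varepsilon>0$, there is $K$ with the following property. Let $x(\theta)\in X$ be a Borel allocation rule, and let $V(\theta_i,y_i)$ be a bounded Borel function such that*
$$V(\theta_i,y_i)\ge V(\theta_i',y_i)+(\theta_i-\theta_i')\cdot\mathbb E[x_i(\theta_i',\theta_{-i})\mid y_i]\tag{6}$$
*for all $\theta_i,\theta_i',y_i$. Then*
$$\mathbb E[\xi_iV]\ge(1-\varepsilon)\sigma_i^2-K\ell,\qquad\text{where }\ell=\mathbb E[W(\theta)-\theta\cdot x(\theta)].$$

*Proof.* **Step 1.** We show that for every $\eta_1>0$ there is $K_1$, independent of $x$, with
$$\mathbb E\|x-x^*\|_1\le\eta_1+K_1\ell.$$
The function $W$ is convex and Lipschitz on $\mathbb R^{nd}$. For a signed coordinate vector $\mathbf e$ and $s>0$, we have $W(\theta+s\mathbf e)\ge(\theta+s\mathbf e)\cdot x$ and $W(\theta-s\mathbf e)\ge(\theta-s\mathbf e)\cdot x^*$. Adding these inequalities gives
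$$\mathbf e\cdot(x-x^*)\le\frac{W(\theta)-\theta\cdot x}{s}+\frac{W(\theta+s\mathbf e)+W(\theta-s\mathbf e)-2W(\theta)}{s}.$$
The last fraction is bounded and does not involve $x$. It vanishes as $s\to0$ wherever $W$ is differentiable, which is almost surely. Take expectations, sum over coordinates, and choose $s$ small.

**Step 2.** We show that for every $\eta_2>0$ there is $K_2$ such that every $2\sqrt d$-Lipschitz function $D$ on $\Theta_i$ satisfies
$$\operatorname{osc}D:=\max D-\min D\le\eta_2+K_2\int\|\nabla D\|_1\,dF_i.$$
Otherwise there are such functions $D_k$, all vanishing at a fixed point, with $\operatorname{osc}D_k>\eta_2$ and $\int\|\nabla D_k\|_1\,dF_i\to0$. Along a subsequence, $D_k$ converges uniformly by Arzelà–Ascoli, and $\nabla D_k\to0$ almost everywhere by Assumption 1.1. By bounded convergence, the limit has zero weak gradient on the interior of $\Theta_i$. It is therefore constant, which contradicts $\operatorname{osc}D_k>\eta_2$.

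**Step 3.** By (6), $V(\cdot,y_i)$ is convex with subgradient $\mathbb E[x_i\mid\theta_i,y_i]\in[0,1]^d$. Likewise, $\xi_i(\cdot,y_i)$ is convex with subgradient $\mathbb E[x_i^*\mid\theta_i,y_i]$. So Step 2 applies to $D=V-\xi_i$ for each $y_i$, and $\mathbb E\|\nabla D\|_1\le\mathbb E\|x-x^*\|_1$. Since $\mathbb E[\xi_i\mid y_i]=0$,
$$\mathbb E[\xi_iV]=\sigma_i^2+\mathbb E[\xi_iD]\ge\sigma_i^2-B\,\mathbb E[\operatorname{osc}D(\cdot,y_i)]\ge\sigma_i^2-B\big(\eta_2+K_2\eta_1+K_2K_1\ell\big).$$
Choose first $\eta_2$ and then $\eta_1$ small. ∎

#### A.2.2 Tilting the type distribution

Fix an IC mechanism. Let $\mathcal H_t$ be generated by $(\theta_{is},y_{is})_{s\le t}$, and define
$$V_t=\mathbb E\Big[\sum_{s\ge t}\delta^{s-t}u_{is}\,\Big|\,\mathcal H_t\Big],\qquad c_t=\mathbb E[\xi_tV_t\mid\mathcal H_{t-1}],$$
$$\ell_t=\mathbb E[W(\theta_t)-\theta_t\cdot x_t\mid\mathcal H_{t-1}].$$
Then $0\le\ell_t\le B$ and $\mathbb E[\ell_t]=L_t$.

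Condition on $\mathcal H_{t-1}$. The rule $x(\theta)=\mathbb E[x_t\mid\mathcal H_{t-1},\theta_t=\theta]$ takes values in $X$, by convexity, and has welfare loss $\ell_t$. Since later types are independent of current ones, IC against a single misreport in period $t$ gives (6) for this rule and $V_t$. Lemma A.1 yields
$$c_t\ge(1-\varepsilon)\sigma_i^2-K\ell_t.\tag{7}$$

A **tilt** is a finite deterministic sequence $a_1,\dots,a_m\in[0,1/(2B)]$. Given a tilt, put
$$\Lambda_t=\prod_{s\le t}(1-a_s\xi_s),\qquad d\mathbb Q=\Lambda_m\,d\mathbb P,\qquad\bar a=\max_ta_t,\qquad\nu=\sigma_i^2\sum_ta_t^2.$$

**Lemma A.2.** *For every $\varepsilon>0$, there is $K$, independent of $T$, the mechanism, and the tilt, such that for all $t\le m$,*
$$\mathbb E_{\mathbb Q}[c_t]\ge(1-\varepsilon)\sigma_i^2-Ke^{\Gamma}L_t,\qquad\text{where }\Gamma=(\tfrac12+\bar aB)\nu+K\sqrt\nu.$$

*Proof.* Under $\mathbb Q$, the variables $\ln(1-a_s\xi_s)$ are independent. For $|z|\le\bar aB\le\frac12$, we have
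$$(1+z)\ln(1+z)\le z+(\tfrac12+\bar aB)z^2,\qquad(1+z)\ln^2(1+z)\le6z^2.$$
So under $\mathbb Q$, $\ln\Lambda_{t-1}$ has mean at most $(\frac12+\bar aB)\nu$ and variance at most $6\nu$. Chebyshev's inequality gives $\mathbb Q(\Lambda_{t-1}>e^\Gamma)\le6/K^2$. Therefore
$$\mathbb E_{\mathbb Q}[\ell_t]=\mathbb E[\Lambda_{t-1}\ell_t]\le e^\Gamma L_t+6B/K^2.$$
Apply (7) with $\varepsilon/2$, and call its constant $K_0$. It suffices to take $K\ge K_0$ with $6BK_0/K^2\le\varepsilon\sigma_i^2/2$. ∎

In each part below, $\bar a\to0$, so the tilt is admissible for large $T$. All error terms are uniform over mechanisms. We take $\varepsilon\in(0,1)$, and since it is arbitrary, a power of $1-\varepsilon$ serves as well as $1-\varepsilon$.

#### A.2.3 Part 1

Let $M_t=\mathbb E[\sum_s\delta^{s-1}u_{is}\mid\mathcal H_t]$. This is a nonnegative $\mathbb P$-martingale with $M_0=U_i$. Given $\mathcal H_{t-1}$, the variable $\xi_t$ has mean zero and is independent of earlier utilities. Hence
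$$\mathbb E_{\mathbb Q}[M_t-M_{t-1}\mid\mathcal H_{t-1}]=-a_t\,\mathbb E[\xi_tM_t\mid\mathcal H_{t-1}]=-a_t\delta^{t-1}c_t.$$
Since $M_m\ge0$, it follows that $U_i\ge\sum_{t\le m}a_t\delta^{t-1}\mathbb E_{\mathbb Q}[c_t]$.

Choose $m$ with $\sum_{t\le m}\delta^{2(t-1)}\ge(1-\varepsilon)N$, and set
$$a_t=\beta\delta^{t-1},\qquad\beta=\sigma_i^{-1}\sqrt{(1-\varepsilon)\ln T/N}.$$
Then $\nu\le(1-\varepsilon)\ln T$, so $\Gamma\le\frac{1-\varepsilon}2\ln T+O(\sqrt{\ln T})$. Lemma A.2 gives
$$U_i\ge(1-\varepsilon)^{5/2}\sigma_i\sqrt{N\ln T}-K\beta e^\Gamma L.$$
Finally, $\beta e^\Gamma\le T^{-\varepsilon/2+o(1)}\to0$.

#### A.2.4 Parts 2 and 3

Let $z_t=\mathbb E[u_{it}\mid\mathcal H_{t-1}]\ge0$. By MU and iterated expectations, $\mathbb E[u_{is}\mid\mathcal H_{t-1}]=z_t$ for all $s\ge t$. Thus $U_i=Tz_1$ and $\mathbb E[z_{t+1}\mid\mathcal H_{t-1}]=z_t$. Moreover,
$$V_t=\mathbb E[u_{it}\mid\mathcal H_t]+(A_t-1)z_{t+1}.$$
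Because $u_{it}\ge0$, this implies
$$c_t\le Bz_t+(A_t-1)\,\mathbb E[\xi_tz_{t+1}\mid\mathcal H_{t-1}].$$

Take a tilt with $A_m>1$, and put $\alpha_t=a_t/(A_t-1)$ and $\alpha=\sum_t\alpha_t$. Then
$$\mathbb E_{\mathbb Q}[z_{t+1}\mid\mathcal H_{t-1}]=z_t-a_t\mathbb E[\xi_tz_{t+1}\mid\mathcal H_{t-1}]\le(1+B\alpha_t)z_t-\alpha_tc_t.$$
Multiply by $\prod_{s\le t}(1+B\alpha_s)^{-1}$, which lies in $[e^{-B\alpha},1]$. Take $\mathbb Q$-expectations and sum over $t$. Using $z_{m+1}\ge0$ and Lemma A.2, we obtain
$$U_i\ge(1-\varepsilon)e^{-B\alpha}\sigma_i^2\,T\alpha-Ke^\Gamma\,T\sum_t\alpha_tL_t.\tag{8}$$

*Part 2.* Set $a_t=a=\sigma_i^{-1}\sqrt{2/T}$ for $t\le m=\lfloor(1-\varepsilon)T\ln T/4\rfloor$. Then $\alpha\to0$ and
$$\sigma_i^2\,T\alpha\sim(1-\varepsilon)\frac{\sigma_i}{2\sqrt2}\sqrt T\ln T.$$
Since $\nu=2m/T$, we have $e^\Gamma\le T^{(1-\varepsilon)/4+o(1)}$. Also,
$$\sum_{t\le m}L_t\le\delta^{-m}L\le T^{(1-\varepsilon)/4+o(1)}L.$$
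As $T\alpha_t=O(T^{-1/2})$, the last term in (8) is at most $T^{-\varepsilon/2+o(1)}L$.

*Part 3.* Let $k=\lceil T^{2/3}\rceil$ and $m=T-k$. Set $a_t=k^{-1/2}$ for $T-2k<t\le T-k$, and $a_t=0$ for earlier $t$. Then $\nu=\sigma_i^2$, so $\Gamma=O(1)$. Moreover, $T\alpha_t\le1$ and $\frac12k^{-1/2}\le\alpha\le k^{-1/2}$. With $\varepsilon=\frac12$, (8) gives $U_i+CL\ge c'T^{2/3}$ for constants $C,c'>0$. Since $U_i$ and $L$ are nonnegative, the claim follows. ∎

### A.3 Completing the Proofs of Theorems 1 and 2

Proposition 1 gives the upper bounds on the gap.

For the lower bounds, sum Part 1 or Part 2 of Proposition 2 over buyers and substitute into (1). The coefficient on $L$ is then $1-o(1)$, so this term can be dropped for large $T$. Now let $\varepsilon\to0$. Part 3 gives the remaining lower bound directly. None of these steps uses NPT.

For Corollary 1, (1) implies $L=O(\sqrt{T\ln T})$. Part 1 then gives $U_i\ge(1-o(1))\sigma_i\sqrt{N\ln T}$ for every $i$. These bounds sum to $1-o(1)$ times the gap, so all of them are tight and $L=o(\sqrt{T\ln T})$. ∎

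## Appendix B: Details for Section 5.1

### B.1 Proof of Theorem 3

Give the supplier the type $\theta_0=-c$, and let $X=\{x\ge0:\sum_{i\ge1}x_i\le x_0\le1\}$. Appendix A.2 uses neither the sign of types nor the second sentence of Assumption 1.2. With $B=2$, it therefore gives the lower bound.

For the upper bound, the difficulty is that buyers' balances must be honored even if the supplier's balance runs out. Put $m_0=W$, and define $m_i$ for buyers as before. All $m_i$ and $|\xi_i|$ are at most $1$. Fix $\varepsilon\in(0,1)$, and let
$$\phi=\mathbb P(c\le\varepsilon),\qquad\underline\mu=\min_{i\ge1}\mathbb E[v_i],\qquad\eta=\min\{\phi\underline\mu/n,\pi_1,\dots,\pi_n\},$$
$$\beta_i=\sigma_i\sqrt{T\ln T},\qquad\bar b=2\max_{i\ge1}\beta_i+2,\qquad f=\varepsilon n\bar b/\underline\mu.$$
Buyer $i$ opens with balance $\beta_i+1$, and the supplier opens with $f+\beta_0+1$. When $k$ periods remain, we maintain the conditions
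$$0\le b_i\le\min\{\eta k,\bar b\}\quad(i\ge1),\qquad b_0\ge f.\tag{9}$$
They hold initially for large $T$.

**Wind-down.** Any balances satisfying (9) can be delivered as follows. In each remaining period, choose buyer $i$ with probability $q_i=b_i/(k\phi\,\mathbb E[v_i])$. These probabilities sum to at most one. If some buyer is chosen, offer the supplier the price $\varepsilon$. If the supplier accepts, give the good to that buyer for free.

Buyer $i$ expects exactly $b_i$. The supplier expects at most $k\phi\varepsilon\sum_iq_i\le f\le b_0$, and the platform pays him the rest of $b_0$ in cash. This scheme satisfies IC, IR, and NPT.

**Normal periods.** A period is normal if wind-down has not begun, $b_0\ge f+1$, and $1\le b_i\le\bar b-1$ for every buyer. At the first period that is not normal, the platform winds down. This happens by the last period, because $\eta<1$.

In a normal period, the platform allocates efficiently and applies (2) to every agent. The supplier has $\lambda=0$. Buyer $i$ has $\lambda=1$ if $b_i>\eta(k-1)-1$, and $\lambda=0$ otherwise. Since $\eta\le\pi_i\le1$, these rules preserve (9). IR and NPT are immediate. The incentive argument of Appendix A.1 applies, because wind-down gives each agent exactly his own balance.

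**Loss.** Starting wind-down with $k$ periods left loses at most $2k$ in welfare. There are four possible triggers:

1. $b_0<f+1$;
2. $b_i>\bar b-1$ for some buyer $i$;
3. $b_i<1$ for a buyer who has never had $\lambda=1$;
4. $b_i<1$ for a buyer who has had $\lambda=1$.

Each of the first three requires some agent's sum of $\xi_i$ over his periods with $\lambda=0$ to leave $[-\beta_i,\beta_i]$. By (3), applied to this martingale and its negative, this has probability $O(T^{-1/2})$.

In the fourth case, suppose that $j$ periods remained when the buyer last had $\lambda=1$. His next balance exceeded $\eta(j-1)-2$. So the subsequent partial sums of $\xi_i$ fell below $-(\eta(j-1)-3)$ within $j$ periods. By Azuma–Hoeffding, such events contribute at most
$$n\sum_{j\ge1}2j\exp\Big(-\frac{[(\eta(j-1)-3)^+]^2}{2j}\Big)=O(1)$$
to the expected loss.

The gap is therefore at most $\sum_{i\ge0}\beta_i+f+O(\sqrt T)$. Since $f=O(\varepsilon\sqrt{T\ln T})$ with a constant independent of $\varepsilon$, letting $\varepsilon\to0$ completes the proof. ∎

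### B.2 Proof of Theorem 4

**Lower bound.** We work with the independent shocks, as in Eső and Szentes (2007). Let $\mathcal H_t$ be generated by $e_1,\dots,e_t$, and put $\xi_t=e_t-\mu$.

A buyer with shock $e$ in period $t$ can behave from then on as if that shock had been $e'$. This deviation gives (6) for $V_t$, viewed as a function of $e_t$, with the allocation
$$\tilde x_t=(1-\rho)\sum_{s=t}^T\rho^{s-t}\,\mathbb E[x_s\mid\mathcal H_t]\in[0,1].$$
Apply Lemma A.1 to a single buyer of type $e_t$. This gives (7) with $\ell_t=\mathbb E[e_t(1-\tilde x_t)\mid\mathcal H_{t-1}]$. Since $(1-\rho)\sum_{t\le s}\rho^{s-t}e_t\le v_s$,
$$\sum_t\mathbb E[\ell_t]\le\sum_s\mathbb E[v_s(1-x_s)]+\frac1{1-\rho}=L+O(1).$$
Lemma A.2 and Appendix A.2.3 now apply with $\mathbb E[\ell_t]$ in place of $L_t$. They give the lower bound as in Appendix A.3.

**The mechanism.** Let $\beta=\sigma\sqrt{T\ln T}$. Let $\tau$ be the first $t$ at which the reports satisfy
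$$\sum_{s\le t}(\hat v_s-\mu)<-\beta-\frac1{1-\rho},$$
with $\tau=\infty$ if there is none. Allocate $x_t=\big(1-(t-\tau)^+/\sqrt T\big)^+$, and set $x_0=1$. This rule is nondecreasing in every report.

For a history $h$ of reports before period $t$, let
$$D_t(h,v)=\mathbb E\Big[\sum_{s\ge t}\rho^{s-t}x_s\,\Big|\,h,\ v_t=v\Big],$$
computed under truthful reporting from $t$ on. With $\hat v_0=\mu$, define
$$\Delta_t=\int_0^{\hat v_t}D_t(h,w)\,dw-\mathbb E\Big[\int_0^{v_t}D_t(h,w)\,dw\,\Big|\,v_{t-1}=\hat v_{t-1}\Big].$$
The buyer pays $\hat v_tx_t$ in each period. At the end he receives the rebate $G=G_0+\sum_t\Delta_t$, where $G_0$ is chosen below.

**Incentives.** We use the monotonicity argument of Pavan, Segal, and Toikka (2014). At $(h,v)$, the truthful continuation payoff is $J_t(h,v)=G_0+\sum_{s\le t}\Delta_s$, evaluated at $\hat v_t=v$. Hence $\partial_vJ_t=D_t$.

Let $\hat J(v,\hat v)$ be the payoff from reporting $\hat v$ now and the truth afterward. For $t<T$,
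$$\hat J(v,\hat v)=(v-\hat v)\,x_t(h,\hat v)+\mathbb E\big[J_{t+1}((h,\hat v),v_{t+1})\mid v_t=v\big].$$
For $t=T$, the last term is replaced by $G$. In both cases,
$$\partial_1\hat J(v,\hat v)=\mathbb E\Big[\sum_{s\ge t}\rho^{s-t}x_s(h,\hat v,v_{t+1},\dots,v_s)\,\Big|\,v_t=v\Big].$$
This derivative is nondecreasing in $\hat v$ and equals $D_t(h,v)$ at $\hat v=v$. Therefore
$$J_t(h,v)-\hat J(v,\hat v)=\int_{\hat v}^v\big[\partial_1\hat J(w,w)-\partial_1\hat J(w,\hat v)\big]\,dw\ge0.$$
This holds at every $(h,v)$, so backward induction gives IC.

**Participation and revenue.** The allocation changes by at most $T^{-1/2}$ per period. Hence, uniformly in $(h,v)$,
$$(1-\rho)D_t=x_{t-1}+O(T^{-1/2}+\rho^{T-t}).$$
On every truthful path, it follows that
$$\sum_t\Delta_t=\sum_tx_{t-1}(e_t-\mu)+O(\sqrt T).$$

The sums $\sum_{s\le t}(e_s-\mu)$ and $\sum_{s\le t}(v_s-\mu)$ differ by at most $1/(1-\rho)$. The allocation equals one through $\tau$ and reaches zero within $\lceil\sqrt T\rceil$ further periods. Thus $\sum_t\Delta_t\ge-\beta-C\sqrt T$ for a constant $C$. Setting $G_0=\beta+C\sqrt T$ ensures $G\ge0$, and hence IR.

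The buyer's rent is $G_0$. The event $\tau\le T$ requires a partial sum of the $e_s-\mu$ to fall below $-\beta$. By (3), $L\le T\,\mathbb P(\tau\le T)=O(\sqrt T)$. The gap is therefore at most $\beta+O(\sqrt T)$. ∎

## References

Armstrong, M. (1999). Price discrimination by a many-product firm. *Review of Economic Studies* 66.

Ashlagi, I., C. Daskalakis, and N. Haghpanah (2016). Sequential mechanisms with ex-post participation guarantees. *EC 2016*; arXiv:1603.07229.

Bakos, Y., and E. Brynjolfsson (1999). Bundling information goods: Pricing, profits, and efficiency. *Management Science* 45.

Balseiro, S., V. Mirrokni, and R. Paes Leme (2018). Dynamic mechanisms with martingale utilities. *Management Science* 64, 5062–5082.

Balseiro, S., V. Mirrokni, R. Paes Leme, and S. Zuo (2022). Dynamic double auctions: Toward first best. *Operations Research*, doi:10.1287/opre.2022.2266.

Braverman, M., J. Schneider, and S. M. Weinberg (2021). Prior-free dynamic mechanism design with limited liability. *EC 2021*; arXiv:2103.01868.

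Eső, P., and B. Szentes (2007). Optimal information disclosure in auctions and the handicap auction. *Review of Economic Studies* 74.

Freedman, D. (1975). On tail probabilities for martingales. *Annals of Probability* 3.

Frick, M., R. Iijima, and Y. Ishii (2024). Multidimensional screening with precise seller information. arXiv:2411.06312.

Holmström, B. (1979). Groves' scheme on restricted domains. *Econometrica* 47.

Krishna, R. V., G. Lopomo, and C. Taylor (2013). Stairway to heaven or highway to hell: Liquidity, sweat equity, and the uncertain path to ownership. *RAND Journal of Economics* 44.

Mirrokni, V., R. Paes Leme, P. Tang, and S. Zuo (2016). Optimal dynamic mechanisms with ex-post IR via bank accounts. arXiv:1605.08840.

Papadimitriou, C., G. Pierrakos, C.-A. Psomas, and A. Rubinstein (2016). On the complexity of dynamic mechanism design. *SODA 2016*.

Pavan, A., I. Segal, and J. Toikka (2014). Dynamic mechanism design: A Myersonian approach. *Econometrica* 82.

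Sugaya, T., and A. Wolitzky (2023). Monitoring versus discounting in repeated games. *Econometrica* 91.
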